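\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\Large On the discretization of Darboux integrable systems admitting integrals of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} {\it We prove that every Darboux integrable hyperbolic system locally has a Darboux integrable semi-discrete analogue with the same $y$-integrals, and a Darboux integrable fully discrete analogue. If the $x$-integrals have order at most $l\ge 2$, the semi-discrete equations act on blocks of $l$ lattice sites. In general neither the number of sites can be reduced nor the block structure removed. The discrete solutions are restrictions of exact piecewise smooth solutions, and any order of convergence can be reached.}

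\section{Introduction}

This paper is concerned with discrete models that inherit the integrability of a hyperbolic system
\begin{equation}\label{pde}
p_{xy}=f(x,y,p,p_x,p_y),\qquad p=(p^1,\dots,p^m).
\end{equation}
The right-hand sides and integrals are real analytic, and all considerations are local.

An $x$-integral of \eqref{pde} is a function $I(x,y,p,p_y,p_{yy},\dots)$ with $D_xI=0$ on all solutions. Interchanging $x$ and $y$ gives the notion of a $y$-integral. The system is Darboux integrable if it has $x$-integrals $I^1,\dots,I^m$ of orders $l_1,\dots,l_m$ and $y$-integrals $J^1,\dots,J^m$ of orders $\bar l_1,\dots,\bar l_m$ that are essentially independent, that is,
\begin{equation}\label{indep}
\det\left(\frac{\partial I^a}{\partial(\partial_y^{l_a}p^b)}\right)\neq0,\qquad
\det\left(\frac{\partial J^a}{\partial(\partial_x^{\bar l_a}p^b)}\right)\neq0,
\end{equation}
see \cite{ZhMHSh,Sm}. We put $l=\max l_a$ and $\bar l=\max\bar l_a$.

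The corresponding notions for lattice equations and for semi-discrete systems, or chains,
\begin{equation}\label{twopoint}
q_{n+1,x}=F_n(x,q_n,q_{n+1},q_{n,x})
\end{equation}
were developed in \cite{AS,HP}. The dynamical variables of a chain are all the $q_n$ and the $x$-derivatives of one of them. A function $J(x,n,q_n,q_{n,x},\dots)$ is an $n$-integral if it is unchanged by the shift $n\to n+1$. A function of $x$ and finitely many $q_n$ is an $x$-integral if $D_x$ annihilates it. Both conditions are identities in the dynamical variables.

Habibullin, Zheltukhina and Sakieva \cite{HZhS} proposed to discretize \eqref{pde} by looking for a chain whose $n$-integrals are the $y$-integrals of \eqref{pde}. This was done for a number of scalar equations in \cite{HZhS,HZh,ZhZh0}. Smirnov \cite{Sm} justified the method for the Toda systems of all simple Lie algebras. Zheltukhin and Zheltukhina \cite{ZhZh1,ZhZh2} applied it to the two-component systems with $l=\bar l=2$ classified by Kostrigina and Zhiber \cite{KZh}. They described the chains admitting the given integrals and verified Darboux integrability for particular explicit chains. They also state the conjecture that every Darboux integrable system has a Darboux integrable discretization \eqref{twopoint} with the same integrals. Discretization of the second variable leads to difficult functional equations. It was carried out for some scalar equations in \cite{HZhS,ZhZh3}.

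All these works treat specific systems or families. Here we treat all Darboux integrable systems by one construction. We prove the conjecture with \eqref{twopoint} replaced by a chain on blocks of $\max(l,2)$ sites (Theorem \ref{T1}), discretize the second variable (Theorem \ref{T2}), and prove convergence of arbitrarily high order (Theorem \ref{T3}). Theorem \ref{T4} shows that this change in the statement of the conjecture is necessary and that the block size is optimal.

Fix integers
$$
k\ge\max(1,l-1),\qquad \bar k\ge\max(1,\bar l-1).
$$
Fix also a base point, that is, values $x^0,y^0$ and values of $p$, $\partial_y^sp$ $(s\le k+1)$ and $\partial_x^sp$ $(s\le\bar k+1)$. We assume that it is {\it regular}: \eqref{indep} holds there, and the two characteristic algebras defined in Section 2 have locally constant rank. Regular points form an open dense set. As in the classical method of Darboux \cite{Dar}, we adjoin to \eqref{pde} the ordinary differential equations
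\begin{align}
D_y^{\,k+1-l_a}I^a&=c^a,\qquad a=1,\dots,m,\label{odey}\\
D_x^{\,\bar k+1-\bar l_a}J^a&=\bar c^a,\qquad a=1,\dots,m,\label{odex}
\end{align}
where the constants are the values of the left-hand sides at the base point. Our idea is to use their solutions as interpolating functions.

Take any increasing sequence of nodes $y_n$ near $y^0$. The sites $jk,\dots,jk+k$ form the $j$-th {\it block}, so neighbouring blocks share one site. We require $q_{n,x}$ to be near the base value of $p_x$, and the divided differences $s!\,q[y_{jk},\dots,y_{jk+s}]$, $0\le s\le k$, to be near the base values of $\partial_y^sp$. The neighbourhoods do not depend on the nodes.

For fixed $x$, let $P(x,y)$ be the function that solves \eqref{odey} on each interval $[y_{jk},y_{jk+k}]$ and has the values $P(x,y_n)=q_n$. Let $F_n$ be the value at $y=y_{n+1}$ of the solution of
\begin{equation}\label{transport}
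\xi_y=f(x,y,P,\xi,P_y),\qquad \xi(y_n)=q_{n,x}.
\end{equation}
This defines the chain
\begin{equation}\label{chain}
q_{n+1,x}=F_n(x,q_{jk},\dots,q_{jk+k},q_{n,x}),\qquad jk\le n<jk+k .
\end{equation}

\begin{theorem}\label{T1}
Let \eqref{pde} be Darboux integrable. Near a regular point the chain \eqref{chain} is well defined, can be solved for $q_{n,x}$, and has the following properties.
\begin{enumerate}
\item[(a)] For every solution $q_n(x)$, the continuous function $P(x,y)$ solves \eqref{pde} in each strip $y_{jk}\le y\le y_{jk+k}$.
\item[(b)] For every $y$-integral $J$ of \eqref{pde}, the function $J(x,y_n,q_n,q_{n,x},\dots)$ is an $n$-integral.
\item[(c)] For every $j$ there is a vector $\Theta_j(x,q_{jk-k},\dots,q_{jk+k})$ of $km$ $x$-integrals. Its Jacobians with respect to $(q_{jk+1},\dots,q_{jk+k})$ and with respect to $(q_{jk-k},\dots,q_{jk-1})$ are nonzero.
\item[(d)] The continuum limit is \eqref{pde}: with $h_n=y_{n+1}-y_n$,
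$$
\frac{q_{n+1,x}-q_{n,x}}{h_n}=f\Big(x,y_n,q_n,q_{n,x},\frac{q_{n+1}-q_n}{h_n}\Big)+O(h_n).
$$
\end{enumerate}
If $f$ and the $I^a$ do not contain $y$ and the nodes are equidistant, then $F_{n+k}=F_n$.
\end{theorem}

The chain \eqref{chain} has the same dynamical variables as \eqref{twopoint}. By (b) it has $m$ essentially independent $n$-integrals. By (c) it has $m$ independent $x$-integrals per site, and these can replace all the variables $q_n$ outside one block. This is what we mean by Darboux integrability of \eqref{chain}. For $k=1$, which is allowed whenever $l\le2$, the chain has the form \eqref{twopoint} and the definition is the usual one.

Now take nodes $x_i$ near $x^0$ and group them into blocks of $\bar k+1$ sites. With $x$ and $y$ interchanged, Theorem \ref{T1} gives a second chain, whose $y$-integrals we denote by $\bar\Theta_j$. A {\it cell} is a rectangle spanned by an $x$-block and a $y$-block.

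\begin{theorem}\label{T2}
Let \eqref{pde} be Darboux integrable. Near a regular point there is a lattice system
\begin{equation}\label{lattice}
q_{i,n}=Q_{i,n}(\mbox{values of $q$ on the lower and left sides of the cell}),
\end{equation}
with one vector equation for each of the remaining $k\bar k$ nodes of each cell, that has the following properties.
\begin{enumerate}
\item[(a)] The values on any two adjacent sides of a cell are free and determine the other values in the cell.
\item[(b)] Every solution has the form $q_{i,n}=P(x_i,y_n)$, where $P$ is continuous and solves \eqref{pde} in each cell.
\item[(c)] On every solution, $\Theta_j(x_i,q_{i,jk-k},\dots,q_{i,jk+k})$ does not depend on $i$, and $\bar\Theta_j(y_n,q_{j\bar k-\bar k,n},\dots,q_{j\bar k+\bar k,n})$ does not depend on $n$.
\end{enumerate}
\end{theorem}

Thus \eqref{lattice} is Darboux integrable and preserves the integrals $\Theta_j$, $\bar\Theta_j$ of both chains. For $k=\bar k=1$ it is a system on the quad-graph. In particular, every system of \cite{KZh}, for all values of its parameters, has a Darboux integrable chain \eqref{twopoint} and a Darboux integrable quad-graph system as discrete analogues.

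\begin{example}\rm
For $\alpha\ne0$, consider the first family of Kostrigina and Zhiber,\footnote{In the arXiv version of \cite{ZhZh2} the last fraction has numerator $\alpha$. The integrals listed there require the numerator $1$.}
$$
\begin{array}{l}
u_{xy}=\dfrac{u_xu_y}{u+v}+\Big(\dfrac1{u+v}+\dfrac{\alpha}{u+\alpha^2v}\Big)u_xv_y,\\[3mm]
v_{xy}=\dfrac{\alpha^2v_xv_y}{u+\alpha^2v}+\Big(\dfrac1{\alpha(u+v)}+\dfrac{1}{u+\alpha^2v}\Big)u_xv_y .
\end{array}
$$
Put $r=v-u/\alpha$. The solutions with $u_xv_y\neq 0$ can be written as
\begin{equation}\label{gensol}
w^{\alpha}r=\mu-\bar\mu,\qquad w^{\alpha+1}v=\nu-\bar\nu-w\bar\mu,\qquad w=t-\bar t>0
\end{equation}
(explicit integration of these systems is discussed in \cite{ZhK}). Here $t,\mu,\nu$ are functions of $y$ with $\nu'=\mu t'$, and $\bar t,\bar\mu,\bar\nu$ are functions of $x$ with $\bar\nu'=\bar\mu\bar t'$. Differentiation gives
\begin{equation}\label{wder}
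\frac{w_x}{w}=-\frac{u_x}{\alpha(u+v)},\qquad
\frac{w_y}{w}=-\frac{\alpha v_y}{u+\alpha^2v},\qquad
v_x=-\frac{\bar\mu'}{w^{\alpha}}-(\alpha+1)\frac{w_x}{w}v .
\end{equation}
The $x$-integrals are $\mu'|t'|^{-\alpha}$ and $t''/t'$, and the $y$-integrals are the same expressions with bars.

Take $k=\bar k=1$ and $c=\bar c=0$. Then \eqref{odey} says that $t$ and $\mu$ are linear between the nodes. Hence $2(\nu_1-\nu)=(t_1-t)(\mu_1+\mu)$, where the subscript $1$ denotes the shift in $n$. By \eqref{gensol}, the ratio $\sigma=w_1/w$ is the root near $1$ of
\begin{equation}\label{sigma}
2(\sigma^{\alpha+1}v_1-v)=(\sigma-1)(\sigma^\alpha r_1+r).
\end{equation}
Since $w_x$ and $\bar\mu'$ do not depend on $n$, formulas \eqref{wder} give the chain
$$
u_{1x}=\frac{u_1+v_1}{\sigma(u+v)}u_x,\qquad
v_{1x}=\frac{\alpha+1}{\alpha}\,\frac{\sigma^{-1}v_1-\sigma^{-\alpha}v}{u+v}\,u_x+\sigma^{-\alpha}v_x .
$$
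This is the form found in \cite[Theorem 1]{ZhZh2}, with ${\cal D}_1=\sigma^{-\alpha}$. For every $\alpha$ it has the $x$-integrals
\begin{equation}\label{exint}
\frac{\sigma^\alpha r_1-r}{|\sigma-1|^{\alpha}}=\frac{\mu_1-\mu}{|t_1-t|^\alpha},\qquad
\frac{\sigma(\sigma_1-1)}{\sigma-1}=\frac{t_2-t_1}{t_1-t}.
\end{equation}

On the lattice, let the subscripts $10$ and $01$ denote the shifts in $x$ and $y$. Then $\sigma=w_{01}/w$ is given by \eqref{sigma}, and $\tau=w_{10}/w$ is the root near $1$ of
$$
2(\tau^{\alpha+1}u_{10}-u)=-\alpha(\tau-1)(\tau^\alpha r_{10}+r).
$$
The mixed differences of \eqref{gensol} give the quad-graph system
$$
\begin{array}{l}
(\sigma+\tau-1)^{\alpha}r_{11}=\tau^\alpha r_{10}+\sigma^\alpha r_{01}-r,\\[1mm]
(\sigma+\tau-1)^{\alpha+1}v_{11}=\tau^{\alpha+1}v_{10}+\sigma^{\alpha+1}v_{01}-v+(\sigma-1)(\tau^\alpha r_{10}-r).
\end{array}
$$
Its integrals are \eqref{exint} and the same expressions with $\tau$ and the shift in $x$.
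\end{example}

The next theorem concerns the Goursat problem. For convergence results on other integrable discretizations of hyperbolic equations see \cite{BMS}.

\begin{theorem}\label{T3}
Let $k=\bar k$, and let $p$ be a solution of \eqref{pde} whose derivatives $\partial_x^sp$, $\partial_y^sp$, $0\le s\le k$, take their base values at $(x^0,y^0)$. There are $\delta>0$ and $C$ with the following property. Take any lattice in $[x^0,x^0+\delta]\times[y^0,y^0+\delta]$ with $(x_0,y_0)=(x^0,y^0)$, made of whole cells with sides at most $h$. Then \eqref{lattice} has a solution with the data $q_{i,0}=p(x_i,y_0)$, $q_{0,n}=p(x_0,y_n)$, and
$$
|q_{i,n}-p(x_i,y_n)|\le Ch^{k+1}.
$$
If the nodes of each block are its Gauss--Lobatto points, the error at the corners of the cells is at most $Ch^{2k}$.

For the chain \eqref{chain} with the data $q_0(x)=p(x,y_0)$, $q_n(x_0)=p(x_0,y_n)$ the same estimates hold, the second one on the lines $y=y_{jk}$.
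\end{theorem}

So the schemes of Example 1 have order two, and every order is reached by increasing $k$.

To show that Theorem \ref{T1} is sharp, consider the autonomous system
\begin{equation}\label{epd}
u_{xy}=0,\qquad u\,v_{xy}=(\bar l-1)u_xv_y+(l-1)u_yv_x,\qquad u>0,\quad u_xu_y\ne0.
\end{equation}
In the coordinates where $u=x-y$, its second equation is the Euler--Poisson--Darboux equation $(x-y)v_{xy}=(\bar l-1)v_y-(l-1)v_x$. Applying $\partial_y^{\,l-1}$ or $\partial_x^{\,\bar l-1}$ to the latter, we find the integrals
$$
I^1=u_y,\quad I^2=u^{1-\bar l}(u_y^{-1}D_y)^{l}v,\qquad
J^1=u_x,\quad J^2=u^{1-l}(u_x^{-1}D_x)^{\bar l}v .
$$
Hence \eqref{epd} is Darboux integrable.

\begin{theorem}\label{T4}
Let $l\ge3$ and $\bar l\ge2$. Consider any chain
$$
q_{n+1,x}=F_n(x,\dots,q_j,\dots,q_{n,x}),\qquad q=(u,v),
$$
that can be solved for $q_{n,x}$, where each $F_n$ is an analytic function of finitely many variables on a connected domain. If $J^1$ and $J^2$ are $n$-integrals of this chain, then
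\begin{enumerate}
\item[(a)] for each $n$, the $n$-th equation involves at least $l$ sites;
\item[(b)] the chain is not invariant under the shift $n\to n+1$.
\end{enumerate}
\end{theorem}

For $l=\bar l\ge3$ the system \eqref{epd} is symmetric in $x$ and $y$. It therefore has no integral preserving discretization of the form \eqref{twopoint} in either variable. Moreover, no fixed number of sites suffices for all Darboux integrable systems.

\begin{example}\rm
For \eqref{epd} take $k=l-1$ and $c=0$. Then \eqref{odey} says that $u$ is a polynomial in $y$, and $v$ a polynomial in $u$, of degree at most $l-1$. Let $\Lambda_j$ be the Lagrange polynomial through the $l$ points $(u_n,v_n)$ of the $j$-th block. Since $(u^{1-l}v_x)_y=(\bar l-1)u^{-l}u_xv_y$, the chain \eqref{chain} is
$$
u_{n+1,x}=u_{n,x},\qquad
\frac{v_{n+1,x}}{u_{n+1}^{\,l-1}}-\frac{v_{n,x}}{u_n^{\,l-1}}=(\bar l-1)\,u_{n,x}\int_{u_n}^{u_{n+1}}\frac{\Lambda_j'(u)}{u^{l}}\,du .
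$$
This chain is rational and attains the bound of Theorem \ref{T4}(a).
\end{example}

\begin{remark}\rm
The bound is sharp for the class of all systems with a given $l$. Special systems, such as the Toda systems of \cite{Sm}, need fewer sites. In general $F_n$, $Q_{i,n}$ and $\Theta_j$ are found by solving ordinary differential equations and need not be elementary functions.
\end{remark}

\section{Proof of Theorem \ref{T1}}

Write $z_s$ for $\partial_y^sp$ and $\xi$ for $p_x$. Let ${\cal F}_s$ be the ring of functions of $x,y,z_0,\dots,z_s$. Put
$$
T=\partial_y+\sum_{s\ge0}z_{s+1}\partial_{z_s},\qquad f_0=\xi,\qquad f_{s+1}=Tf_s+(\partial_\xi f_s)f,
$$
$$
X_\xi=\partial_x+\sum_{s\ge0}f_s\,\partial_{z_s}.
$$
Then $f_1=f$, and $f_s\in{\cal F}_s$ for fixed $\xi$. On solutions of \eqref{pde} we have $\partial_x\partial_y^sp=f_s$. Hence $I$ is an $x$-integral exactly when $X_\xi I=0$ for all $\xi$. Evaluating the commutator on the coordinates gives
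\begin{equation}\label{comm}
[T,X_\xi]=-\sum_{a=1}^m f^a\,\frac{\partial X_\xi}{\partial\xi^a}.
\end{equation}
So $T$ takes $x$-integrals to $x$-integrals. For $s>k$, the Jacobian of the $m$ integrals $T^{s-l_a}I^a\in{\cal F}_s$ with respect to $z_s$ is the first determinant in \eqref{indep}. In particular, \eqref{odey} can be written as
$$
z_{k+1}=\Phi(x,y,z_0,\dots,z_k).
$$
Since $X_\xi$ is tangent to the level sets of integrals,
\begin{equation}\label{tangent}
f_{k+1}=X_\xi\Phi\qquad\mbox{when } z_{k+1}=\Phi .
\end{equation}

\begin{lemma}\label{L1}
Let $x$ be near $x^0$ and let $\eta,\eta_0,\dots,\eta_k$ be near $y^0$. Let $P$ solve \eqref{odey} with the initial data $z=(z_0,\dots,z_k)$ at $y=\eta$. The map
$$
z\mapsto\big(s!\,P[\eta_0,\dots,\eta_s]\big)_{s=0}^k
$$
is invertible in a neighbourhood of the base value of $z$ that does not depend on $x,\eta,\eta_s$. The inverse is analytic in all variables.
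\end{lemma}

{\bf Proof.} By the Hermite--Genocchi formula, $s!\,P[\eta_0,\dots,\eta_s]$ is the mean of $\partial_y^sP(\sum t_i\eta_i)$ over the simplex $t_i\ge0$, $\sum t_i=1$. So the map is analytic in all variables, also where nodes coincide. It is the identity when all $\eta_s=\eta$. The implicit function theorem gives the claim. $\Box$

\medskip
Thus the interpolant $P$ exists and is unique, and \eqref{chain} is well defined. The chain can be solved for $q_{n,x}$ because the flow of \eqref{transport} is invertible. Lemma \ref{L1} also shows the following. If the value at one end of a block is fixed, then the other $k$ values and the derivatives $\partial_yP,\dots,\partial_y^kP$ at that end determine each other by a diffeomorphism.

\begin{lemma}\label{L2}
Let $P(x,y)$ solve \eqref{odey} for each $x$. Denote by $f_s[P]$ the result of substituting $\xi=P_x$, $z_i=\partial_y^iP$ into $f_s$. If $\partial_x\partial_y^sP=f_s[P]$ for $s=1,\dots,k$ on one line $y={\rm const}$, then $P$ solves \eqref{pde}.
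\end{lemma}

{\bf Proof.} Put $R_s=\partial_x\partial_y^sP-f_s[P]$, so that $R_0=0$. The definition of $f_{s+1}$ gives
$$
\partial_yR_s=R_{s+1}-(\partial_\xi f_s)R_1,\qquad s=1,\dots,k.
$$
Differentiating $\partial_y^{k+1}P=\Phi$ with respect to $x$ and using \eqref{tangent}, we get $R_{k+1}=\sum_{s=1}^k\Phi_{z_s}R_s$. Hence $R_1,\dots,R_k$ satisfy a linear homogeneous system in $y$ with zero initial data, and $R_1=0$. $\Box$

\medskip
We prove (a). Fix a solution $q_n(x)$, a block $j$ and a point $x_*$. Solve
\begin{equation}\label{jetode}
\frac{dz_s}{dx}=f_s,\qquad s=1,\dots,k,
\end{equation}
with $y=y_{jk}$, $z_0=q_{jk}(x)$, $\xi=q_{jk,x}(x)$ and $z_s(x_*)=\partial_y^sP(x_*,y_{jk}+0)$. Let $\tilde P(x,\cdot)$ be the solution of \eqref{odey} with the initial data $z_0(x),\dots,z_k(x)$ at $y_{jk}$. By Lemma \ref{L2}, $\tilde P$ solves \eqref{pde}. Therefore $\tilde P_x$ solves the equation in \eqref{transport}, and the functions $\tilde q_n=\tilde P(x,y_n)$ satisfy the equations \eqref{chain} of this block.

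For given $q_{jk}(x)$, these equations form a system of ordinary differential equations for $q_{jk+1},\dots,q_{jk+k}$, solved for the derivatives. We have $\tilde q_{jk}\equiv q_{jk}$ and $\tilde q_n(x_*)=q_n(x_*)$. By uniqueness $\tilde q_n=q_n$ near $x_*$, and so $\tilde P=P$. This proves (a).

By (a), a $y$-integral evaluated on $P$ is constant in $y$ across each strip. It contains only $x$-derivatives, so on the line $y=y_n$ it equals $J(x,y_n,q_n,q_{n,x},\dots)$. This proves (b).

For (d), integrate \eqref{transport} over $[y_n,y_{n+1}]$. The derivatives $P_y$, $P_{yy}$, $\xi_y$ are bounded. So on this interval $P$, $\xi$, $P_y$ differ by $O(h_n)$ from $q_n$, $q_{n,x}$, $(q_{n+1}-q_n)/h_n$. The last statement of the theorem is clear from the construction.

It remains to prove (c). The integrals $T^sI^a$ are not enough for this. In general we need integrals that link the derivatives of $P$ on the two sides of a line $y=y_{jk}$.

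The {\it characteristic algebra} ${\cal L}$ is the real Lie algebra generated by the fields $X_\xi$ and all their derivatives with respect to $\xi$, where $\xi$ runs over a small ball. The second characteristic algebra is defined with $x$ and $y$ interchanged. Each $Z\in{\cal L}$ maps every ${\cal F}_s$ into itself and annihilates $y$ and all $T^sI^a$. Call the restriction of $Z$ to ${\cal F}_k$ its {\it truncation}. The rank of ${\cal L}$ at a point is the dimension of the span of the truncations there.

Suppose that the truncation of a linear combination of elements of ${\cal L}$ vanishes at a point. Applying this combination to $T^{s-l_a}I^a$ for $s=k+1,k+2,\dots$ in turn, we see that all its components vanish there. Now let $\rho$ be the rank near the regular base point, and choose $Z_1,\dots,Z_\rho\in{\cal L}$ with independent truncations at that point. It follows that every $Z\in{\cal L}$ has a unique expansion
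\begin{equation}\label{expand}
Z=\sum_{\beta=1}^{\rho}\gamma_\beta(Z)Z_\beta,\qquad \gamma_\beta(Z)\in{\cal F}_k .
\end{equation}
The next lemma uses commutation with the total derivative, a standard device in the theory of characteristic rings \cite{ZhMHSh}.

\begin{lemma}\label{L3}
The coefficients $\gamma_\beta(Z)$ depend only on $x,y,z_0$.
\end{lemma}

{\bf Proof.} First, for each $Z\in{\cal L}$ the commutator $[T,Z]$ is a finite linear combination of elements of ${\cal L}$ with coefficients in ${\cal F}_1$. For the generators this follows by differentiating \eqref{comm} with respect to $\xi$. The property passes to commutators by the Jacobi identity, because $[gZ,Z']=g[Z,Z']-Z'(g)Z$ and $Z'({\cal F}_1)\subset{\cal F}_1$.

Let $s\le k$ be the least integer such that $\gamma_\beta(Z)\in{\cal F}_s$ for all $\beta$ and $Z$. Suppose that $s\ge1$. From \eqref{expand},
$$
\sum_\beta T\big(\gamma_\beta(Z)\big)Z_\beta=[T,Z]-\sum_\beta\gamma_\beta(Z)[T,Z_\beta].
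$$
The right-hand side expands in $Z_1,\dots,Z_\rho$ with coefficients in ${\cal F}_s$. Hence $T\gamma_\beta(Z)\in{\cal F}_s$. But the coefficient of $z_{s+1}$ in $T\gamma_\beta(Z)$ is $\partial\gamma_\beta(Z)/\partial z_s$. So all these derivatives vanish, contrary to the choice of $s$. $\Box$

\medskip
Consider the space with coordinates $x,y,z_0,z^-,z^+$, where $z^\pm=(z_1^\pm,\dots,z_k^\pm)$. For $Z\in{\cal L}$, let $\hat Z$ be the field that acts as the truncation of $Z$ both on $(x,y,z_0,z^-)$ and on $(x,y,z_0,z^+)$. The map $Z\mapsto\hat Z$ preserves commutators. By Lemma \ref{L3}, the coefficients in \eqref{expand} are the same for the two copies, so
$$
\hat Z=\sum_\beta\gamma_\beta(Z)\hat Z_\beta .
$$
Therefore $\hat Z_1,\dots,\hat Z_\rho$ span an involutive distribution of rank $\rho$ that contains every $\hat X_\xi$.

The truncations of the $Z_\beta$ are independent, so this distribution contains no nonzero vector directed along $z^+$ alone. By the Frobenius theorem it has a vector $\Theta'$ of $km$ first integrals with $\det(\partial\Theta'/\partial z^+)\ne0$ at the base point, where $z^-=z^+$. Put
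$$
\Theta=\Theta'(x,y,z_0,z^-,z^+)-\Theta'(x,y,z_0,z^-,z^-).
$$
The second term is also a first integral, since the map $(z^-,z^+)\mapsto(z^-,z^-)$ carries $\hat Z$ to $\hat Z$. The vector $\Theta$ vanishes for $z^+=z^-$, so $\partial\Theta/\partial z^-=-\partial\Theta/\partial z^+$ there. Hence both matrices are invertible near the base point.

Define $\Theta_j$ by substituting into $\Theta$
$$
y=y_{jk},\qquad z_0=q_{jk},\qquad z_s^\pm=\partial_y^sP(x,y_{jk}\pm0).
$$
By Lemma \ref{L1}, $\Theta_j$ is a function of $x,q_{jk-k},\dots,q_{jk+k}$ whose two Jacobians in (c) are nonzero. On a solution of the chain, $P$ solves \eqref{pde} on both sides of the line $y=y_{jk}$, with the same $P_x=q_{jk,x}$ on that line. So the point $(x,y_{jk},z_0,z^-,z^+)$ moves with velocity $\hat X_\xi$, where $\xi=q_{jk,x}$. Thus $D_x\Theta_j=0$. $\Box$

\section{Proof of Theorem \ref{T2}}

By a {\it jet} we mean a point $(x_*,y_*)$ together with values of $p$, $\partial_y^sp$ $(s\le k)$ and $\partial_x^sp$ $(s\le\bar k)$, all near the base values. We claim that every jet belongs to exactly one common solution of \eqref{pde}, \eqref{odey} and \eqref{odex}.

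Indeed, \eqref{odex} determines $P(x,y_*)$. Then \eqref{jetode} determines the $y$-derivatives on the line $y=y_*$, and \eqref{odey} determines $P(x,y)$. By Lemma \ref{L2}, $P$ solves \eqref{pde}. The left-hand sides of \eqref{odex} are $y$-integrals, so \eqref{odex} holds for all $y$. This solution is defined in a neighbourhood of fixed size and depends analytically on the jet. We call it a {\it cell solution}.

Apply Lemma \ref{L1} in each direction. It shows that the jets at a corner of a cell correspond one to one to the nodal values on the two sides meeting at that corner. Define $Q_{i,n}$ as the value at $(x_i,y_n)$ of the cell solution with the given values on the lower and left sides. A cell solution is determined by its jet at any corner, so (a) follows.

Take a solution of \eqref{lattice} and two cells with a common side. On this side the two cell solutions satisfy the same equation, \eqref{odey} or \eqref{odex}, and agree at the nodes. By Lemma \ref{L1} they coincide there. Hence the cell solutions join into a continuous function $P$, which proves (b). Moreover, the $y$-derivatives of $P$ are continuous across vertical sides, and the $x$-derivatives across horizontal sides.

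Evaluate $\Theta$ on $P$ along the line $y=y_{jk}$. As at the end of Section 2, it is constant along the common side of any two cells. It is continuous at the corners, because it contains only $P$ and its one-sided $y$-derivatives. So it is constant along the whole line.

The restriction of $P$ to a line $x=x_i$ solves \eqref{odey} on each block, so it is the interpolant of the values $q_{i,n}$. The constant therefore equals $\Theta_j(x_i,q_{i,jk-k},\dots,q_{i,jk+k})$ for every $i$. The same argument applies to $\bar\Theta_j$. $\Box$

\section{Proof of Theorem \ref{T3}}

Let $x^0=y^0=0$. All constants below are independent of the lattice.

We first show that the discrete solution exists. Choose small balls $U'\subset U$ around the base jet. For small $\delta$, a cell solution whose jet at one corner lies in $U'$ has all its jets in that cell in $U$.

The scaled divided differences of the data are means of derivatives of $p$, so they are within $O(\delta)$ of the base values. By Lemma \ref{L1}, so are the derivatives up to order $k$ of the interpolants on the two axes. While the jets stay in $U$, the quantities $\partial_x(\partial_y^sP)=f_s[P]$ are bounded for $s\le k$, and so are $\partial_y(\partial_x^sP)$. Recall that $y$-derivatives are continuous across vertical sides and $x$-derivatives across horizontal ones. Integrating from the axes, we find that the jet at the lower left corner of each new cell is within $O(\delta)$ of the base jet. For small $\delta$ it lies in $U'$, and induction over the cells gives $P$ on the whole lattice.

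Put $e=P-p$. On a block of the $y$-axis, $e$ vanishes at the $k+1$ nodes, so
\begin{equation}\label{interp}
e(0,y)=\omega(y)g(y),\qquad \omega=\prod_{n=jk}^{jk+k}(y-y_n),
\end{equation}
where $g(y)$ is the divided difference of $e(0,\cdot)$ at these nodes and $y$. By \eqref{odey}, the $y$-derivatives of $P$ of any fixed order are bounded. By the Hermite--Genocchi formula, so are those of $g$. Hence $e=O(h^{k+1})$ and $e_y=O(h^k)$ on this axis. The analogous estimates hold on the $x$-axis.

The function $e_x$ is continuous in $y$, the function $e_y$ is continuous in $x$, and $|e_{xy}|\le C(|e|+|e_x|+|e_y|)$ in every cell. Let $N(t)$ be the supremum of $|e|+|e_x|+|e_y|$ over $x+y\le t$. Integration from the axes gives $N(t)\le Ch^k+C\int_0^tN$. By Gronwall's inequality, $N=O(h^k)$. Taylor's formula now yields
$$
e_{xy}-Ae_x-Be_y-Me=\varepsilon,\qquad \varepsilon=O(h^{2k}),
$$
where $A,B,M$ are the derivatives of $f$ with respect to $p_x,p_y,p$, evaluated on the solution $p$.

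Fix $(x,y)$ and let $R(s,t)$ be the Riemann matrix. It solves
$$
R_{st}+(RA)_s+(RB)_t-RM=0
$$
with $R_s+RB=0$ on $t=y$, $R_t+RA=0$ on $s=x$, and $R(x,y)=1$. It is smooth, with derivatives bounded uniformly in $(x,y)$. In every cell,
$$
R\varepsilon=(Re_t-RAe)_s-\big((R_s+RB)e\big)_t .
$$
The first bracket is continuous in $s$ and the second in $t$. We integrate over $[0,x]\times[0,y]$, integrate by parts on the $y$-axis and use $e(0,0)=0$. The result is
\begin{align*}
e(x,y)={}&R(x,0)e(x,0)+R(0,y)e(0,y)-\int_0^y(R_t+RA)e\big|_{s=0}\,dt\\
&-\int_0^x(R_s+RB)e\big|_{t=0}\,ds+O(h^{2k}).
\end{align*}
Since $2k\ge k+1$, this gives $e=O(h^{k+1})$.

At a corner of a cell the first two terms vanish, and both integrals extend over whole blocks. We now use the orthogonality argument familiar from collocation methods \cite{dBS}. For Gauss--Lobatto nodes, $\omega$ is orthogonal on its block to all polynomials of degree less than $k-1$. On a block of length $d$, the function $(R_t+RA)g$ differs from such a polynomial by $O(d^{k-1})$, while $\omega=O(d^{k+1})$. By \eqref{interp} this block contributes $O(d^{2k+1})$. Summing over the blocks of both axes gives $e=O(h^{2k})$.

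For the chain, the cells are replaced by strips, in which $P$ is constructed from \eqref{jetode} and \eqref{odey}. The only $x$-derivative to be controlled is $P_x$, and $e(x,0)=0$. The rest of the proof is unchanged. $\Box$

\section{Proof of Theorem \ref{T4}}

Since $J^1$ is an $n$-integral, the chain has the form
$$
u_{n+1,x}=u_{n,x},\qquad v_{n+1,x}=G_n .
$$
Let $S_n$ consist of $n$, $n+1$ and all $j$ such that $G_n$ depends on $v_j$. Set the second and higher derivatives of $u_n$ equal to zero. Fix a generic value of $u_{n,x}$ and rescale $x$ to make it $1$. Then $u_j=x-y_j$, where the $y_j$ are now independent constants. Write $v_j^{(s)}=D_x^sv_j$. The condition that $J^2$ is an $n$-integral becomes
\begin{equation}\label{J2}
v_j^{(\bar l)}=u_j^{\,l-1}J,\qquad J=u_n^{1-l}v_n^{(\bar l)} .
\end{equation}

We prove (a). Fix $n$. For $s<\bar l$, each $v_j^{(s)}$ is a function of $x$, finitely many $u_i,v_i$, and $v_n^{(1)},\dots,v_n^{(\bar l-1)}$. On such functions
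$$
D_x=D'+JE,\qquad E=u_n^{\,l-1}\,\partial/\partial v_n^{(\bar l-1)},
$$
where $D'$ does not contain $J$. Comparing the terms with and without $J$ and using \eqref{J2}, we get
$$
D'v_j^{(s)}=v_j^{(s+1)},\quad Ev_j^{(s)}=0\quad(s<\bar l-1),\qquad
D'v_j^{(\bar l-1)}=0,\quad Ev_j^{(\bar l-1)}=u_j^{\,l-1}.
$$
Put $E_0=E$ and $E_{r+1}=[D',E_r]$, and let
$$
K_j(x,t)=\frac{(x-t)^{\bar l-1}(t-y_j)^{l-1}}{(\bar l-1)!}.
$$
Induction on $r$ shows that $E_rx=E_ru_j=0$ and
$$
E_rv_j^{(s)}=\partial_t^r\partial_x^sK_j\big|_{t=x},\qquad 0\le s<\bar l .
$$

Apply $E_r$ to the equation $v^{(1)}_{n+1}=G_n$, and put $A=\partial G_n/\partial v_{n,x}$, $B_j=\partial G_n/\partial v_j$. We find that
$$
\partial_xK_{n+1}-A\,\partial_xK_n-\sum_{j\in S_n}B_jK_j ,
$$
a polynomial in $t$, vanishes at $t=x$ with all its derivatives. So it is zero. In terms of $\theta=x-t$,
$$
(\bar l-1)\big[(u_{n+1}-\theta)^{l-1}-A(u_n-\theta)^{l-1}\big]=\theta\sum_{j\in S_n}B_j(u_j-\theta)^{l-1}.
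$$
Setting $\theta=0$ gives $A=(u_{n+1}/u_n)^{l-1}$. Put $\lambda_j=1/u_j$. The coefficients of $\theta^{r+1}$ give
$$
-(\bar l-1)u_{n+1}^{\,l-1}\,(l-1-r)\int_{\lambda_n}^{\lambda_{n+1}}\lambda^r\,d\lambda=\sum_{j\in S_n}B_ju_j^{\,l-1}\lambda_j^r,\qquad r=0,\dots,l-1 .
$$
Hence for every polynomial $g$ of degree at most $l-1$,
$$
-(\bar l-1)u_{n+1}^{\,l-1}\int_{\lambda_n}^{\lambda_{n+1}}\big((l-1)g-\lambda g'\big)\,d\lambda=\sum_{j\in S_n}B_ju_j^{\,l-1}g(\lambda_j).
$$

If $S_n$ has fewer than $l$ elements, we may take $g=\prod_{j\in S_n}(\lambda-\lambda_j)$. The right-hand side is then zero, and integration by parts on the left gives
$$
\int_{\lambda_n}^{\lambda_{n+1}}\prod_{j\in S_n}(\lambda-\lambda_j)\,d\lambda=0
$$
for all $\lambda_j$ in an open set. But this integral is a polynomial in the $\lambda_j$. It is nonzero when $\lambda_n\ne\lambda_{n+1}$ and no other $\lambda_j$ lies between them. This contradiction shows that $|S_n|\ge l$.

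We prove (b). Suppose that the chain is shift invariant, so that $S_n=n+S_0$. Assume that $d=\max S_0\ge2$, and use the derivatives of $q_0$ as dynamical variables. For $j\le0$, the function $v_{j,x}$ contains no $v_i$ with $i>d-1$. For $j\ge1$, it contains no $v_i$ with $i>j+d-1$, and
$$
\frac{\partial v_{j,x}}{\partial v_{j+d-1}}=\frac{\partial G_{j-1}}{\partial v_{j+d-1}}\not\equiv0 .
$$
Therefore, if the highest $v_i$ on which a function depends is $v_j$ with $j\ge1$, then the highest one in its total derivative is $v_{j+d-1}$. It follows that $v_1^{(\bar l)}$ depends on $v_{1+\bar l(d-1)}$. This contradicts \eqref{J2}, by which $v_1^{(\bar l)}=(u_1/u_0)^{l-1}v_0^{(\bar l)}$. So $\max S_0=1$.

Solving the chain for $q_{n,x}$ does not change the sets $S_n$. Reversing the direction of $n$, we get in the same way $\min S_0=0$. Thus $|S_0|=2<l$, which contradicts the bound $|S_n|\ge l$ proved above. $\Box$

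\end{document}
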